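# On the Pattern Entropy of General Stationary Processes

Claude

*Autonomous unpublished manuscript*

### Abstract

We determine how the entropy of the pattern of a stationary process can behave, with no restriction on the alphabet or on the marginal entropy. The pattern entropy rate equals the entropy rate of the recurrence times whenever a single recurrence time has finite entropy. This extends a theorem of Gemelos and Weissman beyond both its tail condition and its non-repetition condition. We then identify exactly the marginal distributions that force the pattern entropy rate to exist. For every other marginal, some mixing process has lower rate $0$ and upper rate $\infty$. Finally, we characterize, up to an additive $o(1)$, all sequences that occur as conditional pattern entropies of a stationary process, and give a sharp series test for their growth.

## 1 Introduction

Orlitsky, Santhanam and Zhang [8] studied the compression of a sequence over an unknown alphabet through its *pattern*, in which each symbol is replaced by its rank in order of first appearance. The pattern of "banana", for instance, is $1,2,3,2,3,2$. A stationary process $\mathbf X$ gives rise in this way to a pattern process $\mathbf Z=\{Z_i\}_{i\ge1}$. Since $\mathbf Z$ is generally not stationary, it is not clear that the entropy rate
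$$H(\mathbf Z)=\lim_{n\to\infty}H(Z^n)/n\in[0,\infty]$$
exists.

Let $S$ be the set of point masses of $X_0$, and obtain $\tilde{\mathbf X}$ from $\mathbf X$ by replacing every symbol outside $S$ by one new symbol $x_o$. Call $\mathbf X$ *non-repeating* if, with probability one, no symbol outside $S$ occurs twice. Gemelos and Weissman [4] and Orlitsky et al. [7] proved that $H(\mathbf Z)=H(\tilde{\mathbf X})$ for i.i.d. processes and for discrete processes of finite entropy. For uncountable alphabets with memory, the most general result we know of is [4, Theorem 4]. It gives the same identity for non-repeating stationary ergodic processes whose ordered point masses are $o(i^{-\beta})$ for some $\beta>2$. Its authors suggest that the tail condition may be inessential and that non-repetition may be necessary. Finer estimates for i.i.d. sources are due to Shamir [10, 11].

**Example 1** *Let $X_i=X_{i-1}$ with probability $1/2$, and otherwise let $X_i$ be a fresh uniform sample from $[0,1]$. Then $H(\mathbf Z)=1$ while $H(\tilde{\mathbf X})=0$ [4, Example 7].*

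**Example 2** *Write each term of an i.i.d. uniform sequence twice, with a random phase. Every symbol repeats, yet $H(\mathbf Z)=H(\tilde{\mathbf X})=0$. Non-repetition is therefore not necessary.*

In both examples $H(\mathbf Z)$ is the entropy rate of the distances between successive occurrences of a symbol. These distances are the basis of Elias's interval coding [3], and they are the basis of our approach.

In Section 2 we prove a general formula for $H(\mathbf Z)$. It replaces the tail condition of [4] by $H(\tilde X_0)<\infty$ and accounts for repetitions outside $S$. Section 3 states a construction of mixing processes, which is proved in Appendix A. In Section 4 we show that the condition $H(\tilde X_0)<\infty$ is optimal for every individual marginal distribution. Section 5 drops all hypotheses and describes every possible asymptotic behavior of $H(Z_{n+1}|Z^n)$. Section 6 concludes.

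Throughout, source processes are two-sided, stationary, and take values in a standard Borel space. Logarithms are to base 2, $H_B$ is the binary entropy function, and "mixing" has its ergodic-theoretic meaning. For a process $\mathbf Y$ on a countable alphabet, $H(\mathbf Y)=\lim H(Y^n)/n$. Its Kolmogorov–Sinai entropy $H_{KS}(\mathbf Y)$ is the limit of the entropy rates obtained by merging all letters outside a growing finite set. It does not increase under stationary coding, and it equals $H(\mathbf Y)=H(Y_0|Y_{-\infty}^{-1})$ when $H(Y_0)<\infty$ [14]. Without that assumption these three quantities can differ; see [5].

## 2 The Finite Entropy Case

Define the *recurrence times*
$$R_i=\inf\{k\ge1:X_{i-k}=X_i\}\in\mathbb N\cup\{\infty\}.$$
Let $R_i^{(n)}=R_i$ if $R_i\le n$, and $R_i^{(n)}=0$ otherwise. Let $\Pi_n$ be the pattern of $X_{-n}^{-1}$. Given $\Pi_n$, the pattern of $X_{-n}^0$ and the variable $R_0^{(n)}$ determine each other. Hence
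$$d_n:=H(Z_{n+1}|Z^n)=H(R_0^{(n)}|\Pi_n)\le\log(n+1),\qquad H(Z^n)=\sum_{i=0}^{n-1}d_i. \tag{1}$$

**Theorem 1** *Every stationary process satisfies $\liminf d_n\ge H_{KS}(\mathbf R)$. If $H(R_0)<\infty$ or $H_{KS}(\mathbf R)=\infty$, then*
$$H(\mathbf Z)=\lim_{n\to\infty}d_n=H_{KS}(\mathbf R).$$
*If in addition $\mathbf X$ is ergodic, then $-\frac1n\log P(Z^n)\to H_{KS}(\mathbf R)$ almost surely.*

*Proof of Theorem 1:*
The pattern $\Pi_n$ is a function of $R^{(n)}_{-n},\dots,R^{(n)}_{-1}$. Therefore $d_n\ge H(\mathbf R^{(n)})$, and the right side increases to $H_{KS}(\mathbf R)$.

The $\sigma$-fields generated by the $\Pi_n$ increase to $\sigma(R_{-\infty}^{-1})$. If $H(R_0)<\infty$, it follows that
$$d_n\le H(R_0|\Pi_n)\to H(R_0|R_{-\infty}^{-1})=H_{KS}(\mathbf R).$$

Finally, $R^n$ determines $Z^n$, which determines $R^{(m)}_{m+1},\dots,R^{(m)}_n$. Thus
$$P(R^n)\le P(Z^n)\le P\big(R^{(m)}_{m+1},\dots,R^{(m)}_n\big).$$
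The Shannon–McMillan–Breiman theorem states that $-\frac1n\log P(Y^n)\to H(\mathbf Y)$ almost surely for ergodic $\mathbf Y$ with $H(Y_0)<\infty$ [1]. Apply it to $\mathbf R^{(m)}$ and let $m\to\infty$ to get the lower bound. When $H(R_0)<\infty$, apply it to $\mathbf R$ to get the upper bound. □

To relate this to $\tilde{\mathbf X}$, let $R_i^\circ=R_i$ if $X_i\notin S$, and $R_i^\circ=0$ otherwise. For a non-repeating process, $R_i^\circ\in\{0,\infty\}$ is a function of $\tilde X_i$.

**Theorem 2** *If $\mathbf X$ is stationary, $H(\tilde X_0)<\infty$ and $H(R_0^\circ)<\infty$, then*
$$H(\mathbf Z)=\lim_{n\to\infty}d_n=H(\tilde{\mathbf X})+\lim_{n\to\infty}\frac1nH(R_1^\circ,\dots,R_n^\circ|\tilde X^n).$$
*In particular, $H(\mathbf Z)=H(\tilde{\mathbf X})$ for every non-repeating stationary process with $H(\tilde X_0)<\infty$.*

The last term in the formula equals $1$ in Example 1 and $0$ in Example 2. The proof uses the following claim.

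**Claim 1** *For every stationary process, $H_{KS}(\mathbf R)=H_{KS}(\tilde{\mathbf X},\mathbf R^\circ)$. For a non-repeating process, both equal $H_{KS}(\tilde{\mathbf X})$.*

*Proof of Claim 1:*
The processes $(\tilde{\mathbf X},\mathbf R^\circ)$ and $(\tilde{\mathbf X},\mathbf R)$ are stationary codings of each other. It therefore suffices to show that $H_{KS}(\tilde{\mathbf X},\mathbf R)\le H_{KS}(\mathbf R)$.

For finite $B\subseteq S$, let $Y_i=X_i$ if $X_i\in B$, and $Y_i=x_o$ otherwise. Let $Y_i'=Y_i$ if $R_i>m$, and $Y_i'=x_o$ otherwise. Then $Y_i$ equals $Y_{i-R_i}$ when $R_i\le m$ and equals $Y'_i$ when $R_i>m$. Consequently
$$H(\mathbf Y,\mathbf R^{(m)})\le H(\mathbf R^{(m)})+H(Y_0').$$
By Poincaré recurrence, $H(Y_0')\to0$ as $m\to\infty$. Let $m\to\infty$ and then $B\uparrow S$. □

*Proof of Theorem 2:*
Kac's lemma [6] gives
$$\mathbb E[R_0;\,X_0=x]\le1\qquad\forall x\in S. \tag{2}$$
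As in [3], Jensen's inequality then gives $\mathbb E[\log R_0;\,X_0\in S]\le H(\tilde X_0)$. Comparison with the distribution $6/(\pi^2k^2)$ shows that $H(N)\le2\,\mathbb E\log N+1$ for every positive integer random variable $N$. Since also $H(R^\circ_0)<\infty$, we obtain $H(R_0)<\infty$. Theorem 1 and Claim 1 complete the proof. □

For later use, we note that for a discrete process this argument gives
$$d_n\le H(R_0)\le2H(X_0)+1. \tag{3}$$

## 3 Spliced Processes

The remaining results require processes with prescribed $d_n$. We build them by switching very slowly among simple processes. Mixtures of periodic processes have been used before to produce unusual block entropies [2, 13]. Here we need control of each conditional pattern entropy, together with mixing.

A *component* is a stationary finite-alphabet process that is either i.i.d. or periodic. Periodic means that $X_{i+Q}=X_i$ almost surely for some fixed $Q$; ergodicity is not required. A periodic component is *marked with length $m$* if the following event has probability at least $1-\frac1{3m}$:
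$$E_m=\{X_{-6m}^{-1}\text{ has exactly one pair of equal entries, they are }3m\text{ apart, and }R_0>6m\}.$$

Let $\mathbf X^{(k)}$, $k\ge1$, be countably many components on disjoint alphabets $A_k$, with weights $\rho_k>0$ summing to one. Write $h_k$ for their entropy rates and $d_n^{(k)}$ for their conditional pattern entropies. Theorem 2 gives $d_n^{(k)}\to h_k$.

**Proposition 1** *Suppose the components fall into two families. The first satisfies $\sum\rho_k\log(1/\rho_k)<\infty$. The second consists of marked components with pairwise distinct lengths $m_k$. Then there is a mixing process $\mathbf X$ on $\bigcup_kA_k$, whose marginal is the $\rho$-mixture of the component marginals, such that*
$$H_{KS}(\mathbf X)=\sum_k\rho_kh_k,\qquad d_n=\sum_k\rho_kd_n^{(k)}+o(1).$$
*The process $\mathbf K$ defined by $X_i\in A_{K_i}$ has $H_{KS}(\mathbf K)=0$. Given any numbers $\varepsilon_k>0$, we may also require $\Pr\{K_0=k,\ K_{-1}\ne k\}\le\varepsilon_k$ for all $k$.*

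The proof is in Appendix A.

## 4 The Infinite Entropy Case

For a distribution $\mu$, let $\tilde\mu$ be the law of $\tilde X_0$ when $X_0\sim\mu$. If $H(\tilde\mu)=\infty$, then $H(\tilde{\mathbf X})=\infty$. One might expect $H(\mathbf Z)$ to be either infinite or equal to $H_{KS}(\tilde{\mathbf X})$. In fact, the lower bound of Theorem 1 is the only constraint on the lower and upper rates.

**Theorem 3** *Let $\mu$ be any distribution with $H(\tilde\mu)=\infty$, and let $0\le h\le a\le b\le\infty$. There is a non-repeating mixing process with marginal $\mu$ such that*
$$H_{KS}(\tilde{\mathbf X})=h,\qquad\liminf_{n\to\infty}\frac{H(Z^n)}n=a,\qquad\limsup_{n\to\infty}\frac{H(Z^n)}n=b.$$

*Proof of Theorem 3:*
We make $d_n$ follow a staircase with small steps. Permanent steps come from i.i.d. components and temporary steps from periodic ones.

*The staircase.* Choose finite $c_s\ge0$ with $c_0=0$, $c_s-c_{s-1}\to0$, $\liminf c_s=a$ and $\limsup c_s=b$. Put
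$$g_s=\min\{h,\inf_{r\ge s}c_r\},\qquad t_s=c_s-g_s\ge0.$$
Then $g_s\uparrow h$, and both sequences have increments tending to zero. Let
$$\eta_s=(t_s-t_{s-1})^++1/s,\qquad\alpha_s=\sum_{r\le s}\eta_r,\qquad\beta_s=\alpha_s-t_s.$$
We have $\eta_s\to0$ and $\beta_s\uparrow\infty$, so $v_r=\min\{s:\beta_s\ge\alpha_r\}$ is finite. Let $r(s)$ be the largest $r\ge 0$ with $\alpha_r\le\beta_s$. Then $r(s)\to\infty$ and $0\le\beta_s-\alpha_{r(s)}<\eta_{r(s)+1}$. Hence
$$\sum_{r:\ r\le s<v_r}\eta_r=\alpha_s-\alpha_{r(s)}=t_s+o(1). \tag{4}$$

*The alphabets.* Identify $S$ with $\mathbb N$. For a finite interval $A\subset S$, let $F(A)=\mu(A)H(\mu(\cdot|A))$. Let $u_A(n)$ be $\mu(A)$ times the value of $d_n$ for the i.i.d. process with law $\mu(\cdot|A)$. By (1), (3) and Theorem 2,
$$u_A(n)\le\mu(A)\log(n+1),\qquad u_A(n)\le2F(A)+\mu(A),\qquad u_A(n)\to F(A). \tag{5}$$
For fixed $i$, the quantity $F([i,j])$ starts at $0$ and tends to infinity with $j$, because $H(\tilde\mu)=\infty$. Adding a letter $x$ increases it by
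$$qH_B(\mu(x)/q)\le H_B(\mu(x)),$$
where $q$ is the mass of the enlarged interval. These increments are uniformly small when $i$ is large.

Set $n_1=1$. Given $n_s$, we can therefore choose adjacent intervals $A_s,A_s'$, beyond all earlier ones, such that
$$g_s-2^{-s}\le\sum_{r\le s}F(A_r)\le g_s,\qquad|F(A_s')-\eta_s|\le2^{-s}.$$
We take them inside a tail of $S$ of mass at most $2^{-s}/\log(n_s+1)$. Note that $F(A_s)\to0$ and $F(A'_s)\to0$. Next choose $n_{s+1}>sn_s(c_s+\log(n_s+1))$ so large that
$$\sum_{r\le s}\Big(|u_{A_r}(n)-F(A_r)|+|u_{A_r'}(n)-F(A_r')|\Big)\le2^{-s}\qquad\forall n\ge n_{s+1}.$$

*The components.* Each component has weight equal to the mass of its alphabet, and has the conditional law of $\mu$ as its marginal.

- On $A_r$, use the i.i.d. process.
- On $A_r'$, repeat an i.i.d. block of length $n_{v_r}$ periodically. Its weighted conditional pattern entropy is $u_{A_r'}(n)$ for $n<n_{v_r}$ and zero afterwards.
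- On each finite stretch of unused letters, use a process that is constant in time.
- If $\mu(S^c)>0$, add the constant process $x_o$ with that weight.

The weights decay geometrically with the stage, so Proposition 1 applies with an empty second family. It gives a mixing process $\mathbf W$ with marginal $\tilde\mu$ and $H_{KS}(\mathbf W)=\sum_rF(A_r)=h$.

For $n_s\le n<n_{s+1}$, the stages $r\ge s$ contribute $o(1)$ by (5). Using (4) and $r(s)\to\infty$, we find that $\mathbf W$ satisfies
$$d_n=\sum_{r<s}F(A_r)+\sum_{r:\ r<s<v_r}F(A_r')+o(1)=g_s+t_s+o(1)=c_s+o(1).$$
The averages of $d_n$ thus have lower limit at least $a$ and upper limit at most $b$. By the choice of $n_{s+1}$, the average at time $n_{s+1}$ is $c_s+o(1)$, so both values are attained.

Finally, replace the occurrences of $x_o$ by independent samples from $\mu(\cdot|S^c)$. The resulting process $\mathbf X$ is mixing and non-repeating, and $\tilde{\mathbf X}=\mathbf W$. The patterns of $X^n$ and $W^n$ determine each other given the positions of $x_o$. Those positions have entropy $o(n)$ because $H_{KS}(\mathbf K)=0$. □

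We can now say exactly which marginals guarantee a pattern entropy rate.

**Theorem 4** *Let $\mu$ be any distribution.*

*(a) $H(\mathbf Z)$ exists for every non-repeating stationary ergodic process with marginal $\mu$ if and only if $H(\tilde\mu)<\infty$.*

*(b) $H(\mathbf Z)$ exists for every stationary ergodic process with marginal $\mu$ if and only if $\mu$ is discrete and has finite entropy.*

*In each part, if the condition holds then $H(\mathbf Z)=H(\tilde{\mathbf X})$. If it fails, some mixing process in the class has $\liminf H(Z^n)/n=0$ and $\limsup H(Z^n)/n=\infty$.*

*Proof of Theorem 4:*
Theorems 2 and 3 cover everything except the counterexample in (b) when $\mu(S^c)>0$.

Replace the non-atomic part of $\mu$ by auxiliary point masses of the same total mass and infinite entropy. Let $\mathbf W$ be the process constructed above for this discrete law and $(h,a,b)=(0,0,\infty)$. In the notation of Proposition 1, put $\ell_k=k+\log|A_k|!$ and require $\sum_k2\varepsilon_k\ell_k\le1$.

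The maximal runs on which $\mathbf K$ is constant are finite, by ergodicity. Within each run, replace each auxiliary letter by a sample from $\mu(\cdot|S^c)$. Use the same sample for all its occurrences in that run, and independent samples for different letters or runs. The resulting process $\mathbf X$ has marginal $\mu$. It is a stationary coding of $\mathbf W$ and an independent i.i.d. process, so it is mixing.

The run boundaries and the positions of auxiliary letters in $[1,n]$ have entropy $o(n)$, since $H_{KS}(\mathbf W)=0$. Together with the pattern of $W^n$, they determine $Z^n$. Hence $\liminf H(Z^n)/n=0$.

Conversely, suppose that $Z^n$ and the run boundaries are given. If $[1,n]$ lies in one run, the two patterns agree. Otherwise we recover $W^n$ by specifying, for each run meeting $[1,n]$, its index $k$ and the letters of $A_k$ assigned to its distinct symbols. The description lengths $\ell_k$ satisfy Kraft's inequality. Each such run begins or ends in $[1,n]$, so the expected number with index $k$ is at most $2n\varepsilon_k$. The pattern of $W^n$ therefore has entropy at most $H(Z^n)+n+o(n)$. Hence $\limsup H(Z^n)/n=\infty$. □

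## 5 Growth Rates

The conditional entropies of a stationary process are non-increasing. Those of its pattern can increase, and we now determine exactly how much. Let
$$\varphi(x)=\frac{x}{\log(2+1/x)}\quad(x>0),\qquad\varphi(0)=0.$$
This function is increasing and satisfies $\varphi(x+y)\le4\varphi(x)+4\varphi(y)$.

**Theorem 5** *For $h\in[0,\infty]$ and a real sequence $\{a_n\}$, the following are equivalent.*

*(i) Some stationary process, on some alphabet, has $H_{KS}(\mathbf R)=h$ and $H(Z_{n+1}|Z^n)=a_n+o(1)$.*

*(ii) Some mixing process on a countable alphabet has $H_{KS}(\mathbf X)=h$ and $H(Z_{n+1}|Z^n)=a_n+o(1)$.*

*(iii) We have $\liminf a_n\ge h$, and $a_n=b_n+o(1)$ for a sequence satisfying*
$$\sum_n\varphi\big((b_n-b_{n-1})^+\big)<\infty. \tag{6}$$

By (1), this also describes all possible block entropies $H(Z^n)$ up to $o(n)$.

**Example 3** *The behavior $d_n=1+\sin(\log\log n)+o(1)$ occurs. The behavior $d_n=1+\sin(\log n)+o(1)$ occurs for no stationary process. Indeed, treating increments below $n^{-2}$ separately shows that (6) implies $\sum(b_n-b_{n-1})^+/\log n<\infty$. In the second case, the $k$th oscillation contributes at least a constant times $1/k$ to this sum.*

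The proof of Theorem 5 rests on a component whose conditional entropy rises quickly at one prescribed time and falls in a single step at another.

**Lemma 1** *Let $m\ge2$, $U\ge6m$ and $V\ge U+5m$ be integers. There is a periodic component, marked with length $m$, such that $d_n\le\log(2m+1)$ for all $n$, $d_n=0$ for $n\ge V$, and*
$$\Big|d_n-\tfrac16(\log m)\,1_{[U,V)}(n)\Big|\le1\qquad\forall n\notin[U,U+5m).$$

*Proof of Lemma 1:*
We first construct a stationary random partition of $\mathbb Z$, which suffices to define patterns and recurrence times. We pass to a finite alphabet at the end.

Choose $D\in[U+m,U+4m)$ with $D\equiv V\pmod{3m}$, and write $V=D+3mL$. Then $L\ge1$. Let $\sigma_0,\dots,\sigma_{L-1}$ be independent $m\times m$ matrices, each obtained from a uniform permutation matrix by erasing each 1 independently with probability $1/2$. Extend the sequence by transposition:
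$$\sigma_{t+L}=\sigma_t^{\mathsf T}\qquad\forall t\in\mathbb Z.$$
Transposition preserves the law of each matrix. The sequence is therefore stationary, and any $L$ consecutive terms are independent.

Let $\theta$ be independent and uniform on $\{0,\dots,3m-1\}$. For $1\le i\le m$, call $s(t,i)=\theta+3mt+i$ a *source* and $s(t,i)+D$ a *target*. Link $s(t,i)$ to $s(t,j)+D$ whenever $\sigma_t(i,j)=1$. These links have $2m-1$ possible lengths, all in $(U,U+5m)$.

Fix a residue $c$ such that the positions $\theta+c+3m\mathbb Z$ are neither sources nor targets. Call them *markers*, and link consecutive markers. Every position now has at most one link in each direction. The classes of the partition are the resulting paths, and the pattern of an interval is equivalent to the set of links inside it.

The event $E_m$ holds unless $0$ is a marker, which has probability $1/(3m)$. Also, $\Pi_{6m}$ determines $\theta$. The variable $R_0^{(n)}$ takes at most $2m+1$ values, and at most two when $n<U$. It remains to consider $n\ge U+5m$.

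If $0$ is not a target, then $\theta$ determines $R_0^{(n)}$. With probability $1/3$ it is a target, say $0=s(t,j)+D$. Then $R_0^{(n)}$ is equivalent to column $j$ of $\sigma_t$. This is row $j$ of $\sigma_{t-L}$, which specifies the forward link of the source $s(t-L,j)=-V$.

If $n\ge V$, that source and all its possible targets lie in $[-n,-1]$. Hence $d_n=0$.

If $n<V$, the links in $[-n,-1]$ are determined by $\theta$, the matrices $\sigma_{t-L+1},\dots,\sigma_{t-1}$, the rows $i>j$ of $\sigma_{t-L}$, and the columns $i<j$ of $\sigma_t$. They reveal at most the *other* columns of $\sigma_t$. Suppose $G$ of those columns are empty, so that $G\sim\mathrm{Binomial}(m-1,1/2)$. Given them, column $j$ is empty with probability $1/2$, and otherwise its 1 is uniform among $G+1$ rows. Since $\mathbb E[1/(G+1)]\le2/m$, Jensen's inequality gives
$$\tfrac12+\tfrac12\log m\ \le\ 1+\tfrac12\mathbb E\log(G+1)\ \le\ H(R_0^{(n)}|\Pi_n,\theta=\vartheta)\ \le\ 1+\tfrac12\log m$$
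for each phase $\vartheta$ that makes $0$ a target. Averaging over $\theta$ proves the estimate.

We now pass to a finite alphabet. The partition has period $Q=6mL$ and finitely many realizations. With $N=Q+V$, the pattern $\Pi_N$ determines the entire partition. Finite classes have bounded diameter. An infinite class contains two points congruent modulo $Q$, so it is invariant under translation by their difference.

Choose a multiple $M$ of $Q$ such that translation by $M$ fixes every infinite class of every realization, and $M$ exceeds $N$ plus the largest diameter of a finite class. Merge each finite class with its translates by multiples of $M$. This changes no pattern on an interval of length $N+1$. The merged partition is still determined by $\Pi_N$, so all $d_n$ are unchanged. It has at most $M$ classes. Label them by a uniformly random injection into $\{1,\dots,M\}$. □

*Proof of Theorem 5:*
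Claim 1 shows that (ii) implies (i).

Assume (i), and let $r_n=\Pr\{R_0=n\}$. The variable $R_0^{(n)}$ is determined by $R_0^{(n-1)}$ and the event $\{R_0=n\}$. Hence
$$d_n\le H(R_0^{(n)}|\Pi_{n-1})\le d_{n-1}+H_B(r_n). \tag{7}$$
The ratio $\varphi(H_B(r))/r$ is continuous on $(0,1]$ and tends to $1$ as $r\to0$, so it is bounded. Since $\sum r_n\le1$, the sequence $b_n=d_n$ satisfies (6). Theorem 1 gives the rest of (iii).

We now assume (iii) and construct the process in (ii).

*Step 1: supplying the entropy $h$.* We choose i.i.d. components of total weight at most $1/2$ such that
$$\sum_k\rho_kh_k=h,\qquad\sum_k\rho_kd_n^{(k)}=c_n+o(1),$$
where $c_n$ is non-decreasing and $\liminf(b_n-c_n)\ge0$.

If $h=0$, take no components and $c_n=0$. If $0<h<\infty$, take one uniform component on $N$ letters, with weight $h/\log N\le1/2$, and put $c_n=h$.

If $h=\infty$, let component $s$ be uniform on $N_s$ letters, with weight $\rho_s=1/(s\log N_s)$. Inductively, choose $n_s>n_{s-1}$, starting from $n_0=0$, so that
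$$b_n\ge s\quad\text{and}\quad\sum_{r<s}\big|\rho_rd_n^{(r)}-1/r\big|\le1/s\qquad\forall n\ge n_s.$$
Then choose $N_s$ so that $\rho_s\log(n_s+1)\le2^{-s-1}$. For $n_s\le n<n_{s+1}$, component $s$ contributes at most $1/s$, and the later components together contribute at most $2^{-s}$. We may thus take $c_n=\sum_{r\le s}1/r$ on this range, and $c_n=0$ before $n_1$.

The sequence $(b_n-c_n)^+=b_n-c_n+o(1)$ again satisfies (6). Rename it $b_n$ and set $b_0=0$. It remains to realize this sequence by marked components.

*Step 2: sorting the increments by size.* Put
$$x_u=(b_u-b_{u-1})^++\frac1{u\log(u+1)},\qquad\alpha_n=\sum_{u\le n}x_u,\qquad\beta_n=\alpha_n-b_n.$$
Then $\sum\varphi(x_u)<\infty$, $x_u\to0$, and $\beta_n$ increases from $0$ to $\infty$. For $j\ge1$, let $I_j$ be the union of the finitely many intervals $[\alpha_{u-1},\alpha_u]$ with $16^{-j-1}<x_u\le16^{-j}$. Let $v_j=|I_j|$ be its length. For these $u$ we have $\varphi(x_u)\ge x_u/(4j+5)$. We can therefore fix $j_0\ge4$ with
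$$\sum_{j\ge j_0}3v_j/j<1/2. \tag{8}$$
Define $\alpha_{j,n}=|I_j\cap[0,\alpha_n]|$ and $\beta_{j,n}=|I_j\cap[0,\beta_n]|$. Both are non-decreasing in $n$ and eventually equal $v_j$. Only finitely many $x_u$ exceed $16^{-j_0}$, and $\beta_n\to\infty$. Hence, for all large $n$,
$$b_n=\sum_{j\ge j_0}(\alpha_{j,n}-\beta_{j,n}). \tag{9}$$

*Step 3: realizing each term of (9).* Fix $j\ge j_0$. For integers $1\le l\le2^jv_j$, let $U_{jl}$ and $V_{jl}$ be the first times at which $\alpha_{j,n}$ and $\beta_{j,n}$, respectively, are at least $l2^{-j}$. Then
$$\#\{l:U_{jl}\le n<V_{jl}\}=\lfloor2^j\alpha_{j,n}\rfloor-\lfloor2^j\beta_{j,n}\rfloor. \tag{10}$$
The increments of $\alpha_{j,n}$ are at most $16^{-j}$. Therefore $U_{j1}\ge8^j$ and $U_{j,l+1}-U_{jl}\ge8^j$.

By (8), $2^jv_j\le4^j$. We can thus choose distinct integers $m_{jl}\in[4^j,2\cdot4^j)$. Since $j\ge4$, we have $6m_{jl}\le8^j$. It follows that $U_{jl}\ge6m_{jl}$ and that, for fixed $j$, the intervals $J_{jl}=[U_{jl},U_{jl}+5m_{jl})$ are disjoint.

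If $V_{jl}\ge U_{jl}+5m_{jl}$, use the component of Lemma 1 with parameters $(m_{jl},U_{jl},V_{jl})$ and weight
$$\rho_{jl}=\frac{6\cdot2^{-j}}{\log m_{jl}}\le\frac{3\cdot2^{-j}}j.$$
Otherwise omit the pair $(j,l)$; in that case $[U_{jl},V_{jl})\subseteq J_{jl}$. The weights for this $j$ total at most $3v_j/j$.

Compare the contribution of $(j,l)$ with $2^{-j}1_{[U_{jl},V_{jl})}(n)$. For $n\notin J_{jl}$, the error is at most $\rho_{jl}$, and is zero for an omitted pair. For $n\in J_{jl}$, which happens for at most one $l$, it is at most $12\cdot2^{-j}$. With (10), this gives
$$\Big|\sum_l\rho_{jl}d_n^{(jl)}-(\alpha_{j,n}-\beta_{j,n})\Big|\le\frac{3v_j}j+13\cdot2^{-j}\qquad\forall n.$$
The right side is summable in $j$. For each fixed $j$, the left side vanishes for large $n$. Dominated convergence and (9) give
$$\sum_{j,l}\rho_{jl}d_n^{(jl)}=b_n+o(1).$$

Give the remaining weight to a one-letter component. This component and those of Step 1 form the first family in Proposition 1. The marked components form the second. The proposition yields (ii). □

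It is shown in [4, Theorem 5] that, for each $\delta>0$, an i.i.d. process can have $d_n$ growing faster than $(\log n)^{1-\delta}$. The block entropies of those examples were computed asymptotically in [11]. Inequality (7) leads to the exact boundary.

**Theorem 6** *Let $g\ge0$ be non-decreasing. Some stationary process satisfies $H(Z_{n+1}|Z^n)\ge g(n)$ for all large $n$ if and only if*
$$\sum_{n\ge2}\frac{g(n)}{n\log^2n}<\infty.$$
*When the series converges, the process can be taken i.i.d.*

Thus $\log n/(\log\log n)^{1+\delta}$ is attainable, while $\log n/\log\log n$ is not.

*Proof of Theorem 6:*
We have $H_B(r)\le r\log(e/r)\le2r\log u+u^{-2}\log e$ for all $u\ge1$. By (7),
$$d_n\le O(1)+2\sum_{2\le u\le n}r_u\log u.$$
Since $\sum_{n\ge u}1/(n\log^2n)=O(1/\log u)$, we get $\sum_nd_n/(n\log^2n)<\infty$. This proves necessity.

For the converse we use the argument of [4, Proposition 4]. Let $N_j=2^{2^j}$. Monotonicity of $g$ and convergence of the series show that the numbers $w_j=2^{1-j}(g(N_{j+2})+1)$ are summable. For all sufficiently large $j$, spread mass $w_j$ uniformly over a set $B_j$ of $N_j$ letters, with the sets disjoint. Put the remaining mass on one further letter.

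For $N_{j+1}\le n<N_{j+2}$ and large $j$, the probability that an i.i.d. sample $X^n$ misses a letter of $B_j$ is at most $N_j\exp(-2^{-j}N_j)\le1/2$. Hence
$$d_n\ge H(Z_{n+1}|X^n)\ge\tfrac12w_j\log N_j\ge g(n).\qquad\square$$

## 6 Conclusion

When the recurrence time has finite entropy, the pattern entropy rate is the entropy rate of the recurrence process. For non-repeating processes, this proves $H(\mathbf Z)=H(\tilde{\mathbf X})$ under the condition $H(\tilde X_0)<\infty$, and no weaker condition on the marginal suffices. In general the rate need not exist, even for mixing processes. Up to $o(1)$, the conditional pattern entropies are subject to exactly two constraints: their lower limit is at least $H_{KS}(\mathbf R)$, and their upward increments satisfy (6).

## A Proof of Proposition 1

We need two lemmas. The first is a standard use of Rokhlin towers; see [12].

**Lemma 2** *Let $\mathbf W$ be a stationary finite-alphabet process, $N\ge1$ and $\delta>0$. There is a mixing process of zero entropy rate that has the same marginal, and whose $N$-block law is within $\delta$ of that of $\mathbf W$ in total variation.*

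*Proof of Lemma 2:*
Fix an invertible mixing transformation of zero entropy on a non-atomic Lebesgue space, such as the rank-one example of [9]. By Rokhlin's lemma, it has a tower of height $M>2N/\delta$ covering all but $\delta/2$ of the space. Divide the base according to the law of $W^M$, and label each column by the corresponding word. Label the complement of the tower according to the law of $W_0$. The labels along an orbit form the required process. □

The second lemma says that a fixed amount of information about the past symbols is eventually of no help in predicting the pattern.

**Lemma 3** *Let $\mathbf X$ be stationary and ergodic on a countable alphabet. If $\xi$ is a function of $X_{-\infty}^{-1}$ with $H(\xi)<\infty$, then $I(R_0^{(n)};\xi|\Pi_n)\to0$.*

*Proof of Lemma 3:*
Take $\epsilon>0$ different from every letter probability, and let $B$ be the finite set of letters of probability greater than $\epsilon$. Obtain $\mathbf Y$ by merging the letters outside $B$. Let $\Lambda_i$ be the order in which the letters of $B$ first appear in $X_i,X_{i+1},\dots$. By stationarity and the chain rule,
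$$\sum_nI(R_0^{(n)};\Lambda_{-n}|\Pi_n)=\sum_nI(Z_{n+1};\Lambda_1|Z^n)\le\log|B|!.$$
The summands therefore tend to zero.

By the ergodic theorem, with probability tending to one, the letters occurring more than $\epsilon n$ times in $X_{-n}^{-1}$ are exactly those of $B$. On that event we can recover $Y_{-n}^{-1}$ from $(\Pi_n,\Lambda_{-n})$. Fano's inequality gives $H(Y_{-\ell}^{-1}|\Pi_n,\Lambda_{-n})\to0$ for each fixed $\ell$. Hence
$$I(R_0^{(n)};\xi|\Pi_n)\le I(R_0^{(n)};\Lambda_{-n}|\Pi_n)+H(\xi|\Pi_n,\Lambda_{-n})\le H(\xi|Y_{-\ell}^{-1})+o(1).$$
As $\epsilon\downarrow0$ and $\ell\uparrow\infty$, the last entropy decreases to $H(\xi|X_{-\infty}^{-1})=0$. □

*Proof of Proposition 1:*

*Step 1: parameters.* Let $\tau_k(n)$ be the supremum of $H(T1_{\{T>n\}})$ over positive integer random variables $T$ of mean at most $c=|A_k|/\rho_k$. With $q=\Pr\{T>n\}\le c/n$, this entropy is at most $H_B(q)+q\log(ec/q)$. Thus $\tau_k(n)\to0$. Choose $N_k$ so that
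$$\tau_k(n)\le\tfrac14\quad\text{and}\quad|d_n^{(k)}-h_k|\le\tfrac14\qquad\forall n\ge N_k.$$
Choose $\delta_k>0$ so small that changing the law of $(X^{(k)}_{-N_k},\dots,X^{(k)}_0)$ by $\delta_k$ in total variation changes $H(R_0^{(n)}|\Pi_n)$ by at most $1/4$ for every $n\le N_k$. This is possible because there are finitely many patterns of each length. For the second family, also require $N_k\ge6m_k$ and $\delta_k\le1/(2m_k)$.

*Step 2: the process.* Let $q_k=\rho_k/(\rho_1+\dots+\rho_k)$. Apply Lemma 2 to binary processes that are constant in time. This gives independent mixing zero-entropy binary processes $\omega^{(k)}$ with $\Pr\{\omega_0^{(k)}=1\}=q_k$, which change value as rarely as we wish. Since $q_1=1$ and $\sum q_k<\infty$, we may define
$$K_i=\max\{k:\omega_i^{(k)}=1\}.$$
Then $\Pr\{K_0=k\}=q_k\prod_{l>k}(1-q_l)=\rho_k$. We can also arrange, for all $k$ at once, that
$$\Pr\{K_0=k,\ K_{-1}\ne k\}\le\sum_{l\ge k}\Pr\{\omega_0^{(l)}\ne\omega_{-1}^{(l)}\}\le\min\Big\{\varepsilon_k,\frac{\rho_k\delta_k}{2N_k}\Big\}.$$

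For an i.i.d. component, let $\hat{\mathbf X}^{(k)}=\mathbf X^{(k)}$. For a periodic one, let $\hat{\mathbf X}^{(k)}$ be its approximation from Lemma 2 with parameters $N_k+1$ and $\delta_k/2$. Take all these processes independent of one another and of $\mathbf K$, and set
$$X_i=\hat X_i^{(K_i)}.$$
This is a stationary coding of a countable product of mixing processes, so it is mixing. It has the required marginal. Given $K_0=k$, the law of $X_{-N_k}^0$ is within $\delta_k$ of the corresponding law for $\mathbf X^{(k)}$.

Obtain $\mathbf X'$ from $\mathbf X$ by replacing each letter of an i.i.d. component by the index of that component. Then $\mathbf X'$ is a coding of a product of zero-entropy processes. Thus $H_{KS}(\mathbf X')=H_{KS}(\mathbf K)=0$, and $X_0'$ is a function of $X_{-\infty}^{-1}$. Given $\mathbf X'$, the symbols $X_i$ are independent with entropies $h_{K_i}$. Merging the components with $k>J$ and letting $J\to\infty$ gives $H_{KS}(\mathbf X)=\sum_k\rho_kh_k$.

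Given the past, $R_0$ and $X_0$ determine each other. We therefore also have
$$H(R_0|X_{-\infty}^{-1},K_0=k)=H(X_0|X_{-\infty}^{-1},K_0=k)=h_k. \tag{11}$$

*Step 3: entropy within a component.* Let $e_k(n)=H(R_0^{(n)}|\Pi_n,K_0=k)$, so that
$$d_n=\sum_k\rho_ke_k(n)+I(R_0^{(n)};K_0|\Pi_n). \tag{12}$$
For $n\le N_k$, the choice of $\delta_k$ gives $|e_k(n)-d_n^{(k)}|\le1/4$. By (2), $\mathbb E[R_0|K_0=k]\le|A_k|/\rho_k$. Together with (11), this gives, for $n\ge N_k$,
$$h_k-\tau_k(n)\le e_k(n)\le H(R_0|\Pi_{N_k},K_0=k)\le e_k(N_k)+\tau_k(N_k)\le h_k+\tfrac34.$$
Hence $|e_k(n)-d_n^{(k)}|\le1$ for all $n$, and $\liminf_ne_k(n)\ge h_k$.

Let $\mathbf Y$ be obtained by merging all letters outside a finite set. Apply Lemma 3 to $(1_{\{K_0=k\}},Y_{-\ell}^{-1})$, which is a function of the past. By the chain rule, $I(R_0^{(n)};Y_{-\ell}^{-1}|\Pi_n,K_0=k)\to0$. Thus
$$\limsup_ne_k(n)\le H(R_0|Y_{-\ell}^{-1},K_0=k).$$
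Since $H(R_0|K_0=k)<\infty$, the right side decreases to the value in (11) as $\ell$ and the finite set grow. So $e_k(n)-d_n^{(k)}\to0$ for each $k$. Dominated convergence gives
$$\sum_k\rho_ke_k(n)=\sum_k\rho_kd_n^{(k)}+o(1). \tag{13}$$

*Step 4: the information term in (12).* Set $\xi=0$ if $K_0=k$ belongs to the second family, all of $X_{-6m_k},\dots,X_0$ lie in $A_k$, and $E_{m_k}$ occurs. Otherwise set $\xi=K_0$. This is a function of $\{X'_i\}_{i\le0}$, and hence of $X_{-\infty}^{-1}$.

For $k$ in the second family,
$$\Pr\{\xi=k\}\le\rho_k\Big(\frac1{3m_k}+\delta_k\Big)\le\frac{\rho_k}{m_k}.$$
Thus $\sum m_k\Pr\{\xi=k\}\le1$ over this family. The $m_k$ are distinct, and a non-negative integer random variable of finite mean has finite entropy. Together with the hypothesis on the first family, this shows that $H(\xi)<\infty$.

Each value of $(\Pi_n,\xi)$ determines either $K_0$ or $R_0^{(n)}$:

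- If $\xi\ne0$, then $K_0=\xi$.
- If $\xi=0$ and $\Pi_n$ has no repetition, then $n<6m_{K_0}$, so $R_0^{(n)}=0$.
- If $\xi=0$ and $\Pi_n$ has a repetition, take its shortest terminal segment containing one. The equal entries there are $3m_{K_0}$ apart, which identifies $K_0$.

Therefore $I(R_0^{(n)};K_0|\Pi_n,\xi)=0$. By Lemma 3,
$$I(R_0^{(n)};K_0|\Pi_n)\le I(R_0^{(n)};\xi|\Pi_n)\to0.$$
Combining this with (12) and (13) completes the proof. □

## References

[1] K. L. Chung, "A note on the ergodic theorem of information theory," *Ann. Math. Statist.*, vol. 32, pp. 612–614, 1961.

[2] Ł. Dębowski, "On hidden Markov processes with infinite excess entropy," arXiv:1211.0834.

[3] P. Elias, "Interval and recency rank source coding: Two on-line adaptive variable-length schemes," *IEEE Trans. Inform. Theory*, vol. 33, pp. 3–10, 1987.

[4] G. M. Gemelos and T. Weissman, "On the entropy rate of pattern processes," *IEEE Trans. Inform. Theory*, vol. 52, 2006. Numbering follows arXiv:cs/0504046.

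[5] B. M. Gurevich, "On generators with infinite entropy," arXiv:1606.00584.

[6] M. Kac, "On the notion of recurrence in discrete stochastic processes," *Bull. Amer. Math. Soc.*, vol. 53, pp. 1002–1010, 1947.

[7] A. Orlitsky, N. P. Santhanam, K. Viswanathan and J. Zhang, "Limit results on pattern entropy," *IEEE Trans. Inform. Theory*, vol. 52, 2006.

[8] A. Orlitsky, N. P. Santhanam and J. Zhang, "Universal compression of memoryless sources over unknown alphabets," *IEEE Trans. Inform. Theory*, vol. 50, pp. 1469–1481, 2004.

[9] D. S. Ornstein, "On the root problem in ergodic theory," *Proc. Sixth Berkeley Symp. Math. Statist. Probab.*, vol. II, pp. 347–356, 1972.

[10] G. I. Shamir, "Patterns of i.i.d. sequences and their entropy – Part I: General bounds," arXiv:cs/0605046.

[11] G. I. Shamir, "Patterns of i.i.d. sequences and their entropy – Part II: Bounds for some distributions," arXiv:0711.2102.

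[12] P. C. Shields, *The Ergodic Theory of Discrete Sample Paths*, Amer. Math. Soc., 1996.

[13] N. F. Travers and J. P. Crutchfield, "Infinite excess entropy processes with countable-state generators," arXiv:1111.3393.

[14] P. Walters, *An Introduction to Ergodic Theory*, Springer, 1982.
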